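\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathscr{G}}
\DeclareMathOperator{\Mean}{M}
\DeclareMathOperator{\Samuel}{S}
\DeclareMathOperator{\RUCB}{RUCB}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prob}{Prob_{fin}}
\DeclareMathOperator{\Cont}{C}
\DeclareMathOperator{\B}{B}

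\begin{document}

\title[Concentration of ergodic means]{Concentration of ergodic means along arbitrary chains of subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every extreme invariant mean on a topological group satisfies an optimal concentration inequality with respect to every chain of subgroups. In contrast to Schneider's inequality for convolution products, the subgroups need not be amenable, and only the average distance between consecutive subgroups enters the estimate. For convolution products we obtain the best constant. As consequences, Pestov's question on concentration in direct products has a positive answer for extreme means, and the regularity that a continuous chain of subgroups needs in order to force whirliness is given by the law of the iterated logarithm.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

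A topological group is \emph{extremely amenable} if it has a fixed point in every non-empty compact Hausdorff space on which it acts continuously. Since the work of Gromov and Milman~\cite{GM}, this property has often been derived from concentration of Haar measures on compact subgroups. Such concentration can in turn be obtained by running a martingale along a chain of subgroups, a method due to Maurey~\cite{Maurey} and Milman--Schechtman~\cite[I, Theorem~7.12]{MS}. Schneider~\cite{Schneider} carried the method over to invariant means. The present article determines the optimal form of his inequality and removes most of its hypotheses.

Let $G$ be a topological group. We write $\RUCB(G)$ for the algebra of bounded right-uniformly continuous real functions on $G$, $\Mean(G)$ for the set of means on this algebra, and $\Samuel(G)$ for its spectrum, the Samuel compactification. Each $\mu\in\Mean(G)$ corresponds to a regular Borel probability measure $\hat\mu$ on $\Samuel(G)$. Let $\Delta(G)$ be the set of bounded, continuous, right-invariant pseudo-metrics on $G$. For $d\in\Delta(G)$ and subgroups $H\leq K\leq G$, put
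\[
a_d(H,K)\defeq\sup_{x,y\in K}\inf_{h\in H}d(x,yh),\qquad
b_d(H,K)\defeq\sup_{g\in G}\sup_{x,y\in K}\inf_{h\in H}d(gx,gyh).
\]
So $a_d(H,K)$ is the diameter of $K/H$, and $b_d(H,K)$ is the supremum of the diameters of its left translates. A \emph{chain} in $G$ is a tuple $\G=(G_0,\ldots,G_n)$ of arbitrary subgroups with $\{e\}=G_0\leq\ldots\leq G_n=G$. Its \emph{length} is
\[
\ell(\G;d)\defeq\Bigl(\sum\nolimits_{i=1}^n b_d(G_{i-1},G_i)^2\Bigr)^{1/2}.
\]
Throughout, $\exp(-c/0)$ is read as $0$ for $c>0$.

\begin{thm}[{Schneider~\cite[Theorem~1.1]{Schneider}}]\label{thm:schneider}
Let $\G$ be a chain of amenable subgroups of $G$, let $\nu_i\in\Mean(G_i)$ be $G_i$-left-invariant for $1\leq i\leq n$, and let $\mu\defeq\nu_n\cdots\nu_1$. For all $d\in\Delta(G)$, $f\in\Lip_1(G,d)$ and $\epsilon>0$,
\[
\hat\mu(\{\xi\in\Samuel(G)\mid |\xi(f)-\mu(f)|\geq\epsilon\})\leq 2\exp\Bigl(-\frac{\epsilon^2}{2\ell(\G;d)^2}\Bigr).
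\]
\end{thm}

Here the subgroups have to be amenable, the mean has to be built from the chain, and the length involves all left translates of $d$. Some condition on the mean is unavoidable, because there are invariant means that do not concentrate~\cite[Section~5]{Schneider}. We show that non-ergodicity is the only obstruction. Call $\mu\in\Mean(G)$ \emph{ergodic} if it is an extreme point of the set of left-invariant means. By the Krein--Milman theorem, that set is the closed convex hull of the ergodic means. In particular, every amenable group has ergodic means.

Our estimate uses a smaller length. Let $\Prob(K)$ be the set of finitely supported probability measures on $K$. Define the \emph{mean distance} from $K$ to $H$ and the \emph{mean length} of $\G$ by
\begin{gather*}
r_d(H,K)\defeq\sup_{p\in\Prob(K)}\ \inf_{y\in K}\ \sum\nolimits_{x\in K}p(x)\,d(xy,H),\\
\ell_*(\G;d)\defeq\Bigl(\sum\nolimits_{i=1}^n r_d(G_{i-1},G_i)^2\Bigr)^{1/2}.
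\end{gather*}
One always has $r_d\leq a_d\leq b_d$. If $K$ is amenable, then $r_d(H,K)$ is at most the average of $d(\cdot,H)$ under any left-invariant mean on $K$ (Remark~\ref{rem:distance}). Our main result is the following.

\begin{thm}[Theorem~\ref{thm:means}]\label{thm:main}
Let $\mu$ be any ergodic mean on a topological group $G$, and let $\G=(G_0,\ldots,G_n)$ be any chain in $G$. Let $d\in\Delta(G)$, $f\in\Lip_1(G,d)$ and $r_i\defeq r_d(G_{i-1},G_i)$.
\begin{itemize}
\item[$(1)$] For every convex function $\Psi\colon\R\to\R$,
\[
\mu\bigl(\Psi\circ(f-\mu(f))\bigr)\leq 2^{-n}\sum\nolimits_{s\in\{\pm1\}^n}\Psi(s_1r_1+\ldots+s_nr_n).
\]
\item[$(2)$] Let $\sigma\defeq\min\{\ell_*(\G;d),\tfrac12\ell(\G;d)\}$. For every $\epsilon>0$,
\[
\hat\mu(\{\xi\in\Samuel(G)\mid |\xi(f)-\mu(f)|\geq\epsilon\})\leq 2\exp\Bigl(-\frac{\epsilon^2}{2\sigma^2}\Bigr).
\]
\end{itemize}
\end{thm}

The same estimates hold for every left-invariant mean, once $\mu(f)$ is replaced by the conditional expectation onto the invariant sets. In fact they hold for every measure-preserving action of any group (Theorem~\ref{thm:actions}). The proof in~\cite{Schneider} averages over subgroups from the right, by means of invariant means. We instead condition on the sets invariant under the subgroups acting from the left, and replace amenability by the Alaoglu--Birkhoff ergodic theorem~\cite{AB}. The probabilistic ingredients are the classical ones of Hoeffding~\cite{Hoeffding} and Azuma~\cite{Azuma}.

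The means in Theorem~\ref{thm:schneider} need not be ergodic. For these, the exponent can be multiplied by four (Proposition~\ref{prop:convolution}), by the same refinement that leads from Azuma's inequality to McDiarmid's~\cite{McDiarmid}. The resulting picture cannot be improved in any of the following respects.

\begin{thm}[Propositions~\ref{prop:cube}, \ref{prop:ulam}, \ref{prop:finitary}]\label{thm:optimal}
\leavevmode
\begin{itemize}
\item[$(1)$] For all $r_1,\ldots,r_n\geq0$, equality is attained in Theorem~\ref{thm:main}$(1)$, for all $\Psi$ simultaneously. The constants in the exponents of Theorem~\ref{thm:main}$(2)$ and Proposition~\ref{prop:convolution} are best possible.
\item[$(2)$] One cannot both gain the factor four and drop the supremum over $g$. In a tail bound of the form $C\exp(-c\epsilon^2/\sum_i a_d(G_{i-1},G_i)^2)$, the best constant is $c=\frac12$, already for finite groups.
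\item[$(3)$] There are chains of amenable groups with $\ell_*\to0$ and $\ell\geq1$ along which suitable convolution products do not concentrate.
\end{itemize}
\end{thm}

Pestov asked whether arbitrary invariant means on products of amenable groups concentrate with respect to normalized Hamming distances~\cite[Question~4.5]{PS}. The answer is negative~\cite[Section~5]{Schneider}. Theorem~\ref{thm:main} shows that it is positive for all ergodic means, with the sharp variance bound $1/(4n)$ for $n$ factors (Corollary~\ref{cor:pestov}).

We turn to dynamics. A topological group is \emph{whirly} if, for each of its continuous actions on a compact Hausdorff space, the support of every invariant regular Borel probability measure consists of fixed points. An amenable whirly group is extremely amenable. The notion goes back to Glasner, Tsirelson and Weiss~\cite{GTW}. Whirliness has been deduced from concentration of asymptotically invariant measures~\cite{GTW,Pestov,SS}, and was recently established for several possibly non-amenable groups by Schneider--Thom~\cite{ST} and H\"oll--Schneider~\cite{HS}. We prove that vanishing mean length implies whirliness (Corollary~\ref{cor:whirly}), and we find the critical regularity for continuous chains. For small $h>0$, put
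\[
\phi(h)\defeq\sqrt{h\log\log(1/h)}.
\]

\begin{thm}[Section~\ref{sec:dynamics}]\label{thm:lil}
Let $d$ be a compatible right-invariant metric on a topological group $G$, and let $D\subseteq[0,1]$ be dense with $0,1\in D$. Let $(G_t)_{t\in D}$ be an increasing family of subgroups with $G_0=\{e\}$ and $G_1=G$. Suppose that
\[
\sup\nolimits_{y\in G_t}d(y,G_s)\leq\omega(t-s)\qquad(s,t\in D,\ s<t),
\]
where $\omega(h)=o(\phi(h))$ as $h\to0$. Then $G$ is whirly, and hence extremely amenable if it is amenable. Whirliness may fail if only $\omega(h)=O(\phi(h))$, even for abelian $G$.
\end{thm}

This contains~\cite[Corollary~1.2]{Schneider}, where $\omega$ is linear, the $G_t$ are images of continuous endomorphisms, and the conclusion is extreme amenability.

Section~\ref{sec:actions} treats measure-preserving actions, and Section~\ref{sec:means} applies the result to invariant means and to Pestov's question. Theorem~\ref{thm:optimal} is proved in Section~\ref{sec:optimal}, and Theorem~\ref{thm:lil} in Section~\ref{sec:dynamics}.

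\section{Chains of subgroups and conditional expectations}\label{sec:actions}

In this section, $G$ is an abstract group with a bounded right-invariant pseudo-metric $d$, and $G$ acts on a probability space $(X,m)$ by measure-preserving transformations. Inequalities between functions on $X$ are meant almost everywhere. For $u\in L^2(m)$ and $g\in G$, let $u^g(x)\defeq u(gx)$, so that $(u^g)^h=u^{gh}$. Call $u\in L^\infty(m)$ \emph{$d$-Lipschitz} if $\|u^g-u^h\|_\infty\leq d(g,h)$ for all $g,h\in G$.

For $H\leq G$, let $\mathscr I_H$ be the $\sigma$-algebra of measurable sets $B$ with $m(hB\triangle B)=0$ for all $h\in H$. Let $P_H$ be the conditional expectation with respect to $\mathscr I_H$. It is the orthogonal projection of $L^2(m)$ onto the $H$-fixed vectors. Therefore
\[
P_H(u^h)=P_Hu=(P_Hu)^h\quad(h\in H),\qquad P_HP_K=P_K=P_KP_H\quad(H\leq K).
\]

\begin{lem}[Alaoglu--Birkhoff~\cite{AB}]\label{lem:ab}
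If $K\leq G$ and $u\in L^2(m)$, then $P_Ku$ lies in the $L^2$-closed convex hull of $\{u^y\mid y\in K\}$.
\end{lem}

\begin{proof}
The hull has a unique element of least norm, which is therefore $K$-fixed. Since $P_K$ maps the whole hull to $P_Ku$, this element is $P_Ku$.
\end{proof}

The next lemma is the key observation.

\begin{lem}\label{lem:increment}
If $H\leq K\leq G$ and $u$ is $d$-Lipschitz, then
\[
\|P_Hu-P_Ku\|_\infty\leq r_d(H,K)\leq\sup\nolimits_{y\in K}d(y,H).
\]
\end{lem}

\begin{proof}
The second inequality is clear. For $z\in G$ and $h\in H$, we have $P_H(u^z)-P_Hu=P_H(u^z-u^h)$. Taking the infimum over $h$ gives
\begin{equation}\label{eq:single}
\|P_H(u^z)-P_Hu\|_\infty\leq d(z,H).
\end{equation}
Let $\eta>0$. By Lemma~\ref{lem:ab}, there is $p\in\Prob(K)$ with $\|\sum_xp(x)u^x-P_Ku\|_2\leq\eta$. Choose $y\in K$ with $\sum_xp(x)d(xy,H)\leq r_d(H,K)+\eta$, and put
\[
v\defeq\sum\nolimits_xp(x)u^{xy}=\Bigl(\sum\nolimits_xp(x)u^x\Bigr)^y.
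\]
As $P_Ku$ is fixed by $y$, we have $\|v-P_Ku\|_2\leq\eta$, and hence $\|P_Hv-P_Ku\|_2\leq\eta$. On the other hand, \eqref{eq:single} gives $\|P_Hv-P_Hu\|_\infty\leq r_d(H,K)+\eta$. Since balls of $L^\infty(m)$ are closed in $L^2(m)$, the claim follows as $\eta\to0$.
\end{proof}

We shall use two classical facts about a bounded random variable $Y$. If $Y$ takes values in an interval of length $b$, then Hoeffding's lemma~\cite{Hoeffding} states that
\begin{equation}\label{eq:hoeffding}
\log\E e^Y\leq\E Y+b^2/8.
\end{equation}
If $\E e^{tY}\leq e^{t^2\sigma^2/2}$ for all $t\in\R$, then Markov's inequality and expansion at $t=0$ give
\begin{equation}\label{eq:chernoff}
\PP(|Y|\geq\epsilon)\leq2e^{-\epsilon^2/(2\sigma^2)}\quad(\epsilon>0),\qquad\E Y^2\leq\sigma^2.
\end{equation}

The increments $P_Hu-P_Ku$ need not have conditional range at most $b_d(H,K)$, so \eqref{eq:hoeffding} cannot be applied to them. We apply it to finite averages of translates instead.

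\begin{lem}\label{lem:laplace}
Let $u$ be $d$-Lipschitz and $t,c\in\R$. For $H\leq G$ and $g\in G$, put
\[
\Lambda_H(g)\defeq P_G\log P_H\exp(tu^g).
\]
If $H\leq K\leq G$ and $\Lambda_H(g)\leq tP_Gu+c$ for all $g\in G$, then
\[
\Lambda_K(g)\leq tP_Gu+c+t^2b_d(H,K)^2/8\qquad(g\in G).
\]
\end{lem}

\begin{proof}
Fix $g\in G$, and put $b\defeq b_d(H,K)$, $w\defeq\exp(tu^g)$ and $Z_y\defeq P_H(w^y)$ for $y\in K$. Let $x,y\in K$ and $h\in H$. Then $Z_{yh}=Z_y$ and $w^x\leq\exp(|t|d(gx,gyh))\,w^{yh}$. Applying $P_H$, taking the infimum over $h$ and using symmetry, we obtain
\[
\|\log Z_x-\log Z_y\|_\infty\leq|t|b.
\]
Let $p\in\Prob(K)$. At almost every point of $X$, we may apply \eqref{eq:hoeffding} to the function $y\mapsto\log Z_y$ on the finite probability space given by $p$. This yields
\[
\log P_H\Bigl(\sum\nolimits_yp(y)w^y\Bigr)\leq\sum\nolimits_yp(y)\log Z_y+t^2b^2/8.
\]
Since $P_G\log Z_y=\Lambda_H(gy)$, it follows that
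\[
P_G\log P_H\Bigl(\sum\nolimits_yp(y)w^y\Bigr)\leq tP_Gu+c+t^2b^2/8.
\]
By Lemma~\ref{lem:ab}, we can let $\sum_yp(y)w^y$ tend to $P_Kw$ in $L^2(m)$. These functions are all at least $\exp(-|t|\|u\|_\infty)$, and the logarithm is Lipschitz on that range. So the left-hand side tends to $P_G\log P_HP_Kw=\Lambda_K(g)$ in $L^2(m)$.
\end{proof}

\begin{thm}\label{thm:actions}
Let $\G=(G_0,\ldots,G_n)$ be a chain in $G$, and let $u$ be $d$-Lipschitz. Put $r_i\defeq r_d(G_{i-1},G_i)$ and $\sigma\defeq\min\{\ell_*(\G;d),\frac12\ell(\G;d)\}$.
\begin{itemize}
\item[$(1)$] For every convex $\Psi\colon\R\to\R$,
\[
\int\Psi(u-P_Gu)\,\mathrm dm\leq2^{-n}\sum\nolimits_{s\in\{\pm1\}^n}\Psi(s_1r_1+\ldots+s_nr_n).
\]
\item[$(2)$] For every $t\in\R$, we have $\int e^{t(u-P_Gu)}\,\mathrm dm\leq e^{t^2\sigma^2/2}$. In particular, $\|u-P_Gu\|_2\leq\sigma$, and $m(\{|u-P_Gu|\geq\epsilon\})\leq2e^{-\epsilon^2/(2\sigma^2)}$ for all $\epsilon>0$.
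\end{itemize}
\end{thm}

\begin{proof}
(1) Put $W_i\defeq P_{G_i}u-P_Gu$ and $D_i\defeq W_{i-1}-W_i$. Then $W_i$ is $\mathscr I_{G_i}$-measurable, $P_{G_i}D_i=0$, and $|D_i|\leq r_i$ by Lemma~\ref{lem:increment}. Define convex functions by $\Psi_0\defeq\Psi$ and
\[
\Psi_i(w)\defeq\tfrac12\bigl(\Psi_{i-1}(w+r_i)+\Psi_{i-1}(w-r_i)\bigr).
\]
If $r_i>0$, then convexity gives
\[
\Psi_{i-1}(W_{i-1})\leq\Psi_i(W_i)+\frac{D_i}{2r_i}\bigl(\Psi_{i-1}(W_i+r_i)-\Psi_{i-1}(W_i-r_i)\bigr),
\]
and the last term has integral zero. Hence $\int\Psi_{i-1}(W_{i-1})\,\mathrm dm\leq\int\Psi_i(W_i)\,\mathrm dm$, which is also true if $r_i=0$. As $W_0=u-P_Gu$ and $W_n=0$, we arrive at $\int\Psi(u-P_Gu)\,\mathrm dm\leq\Psi_n(0)$, which is the claim.

(2) By (1), the integral is at most $\prod_i\cosh(tr_i)\leq\exp(t^2\ell_*(\G;d)^2/2)$. Furthermore, $\Lambda_{G_0}(g)=tP_Gu$ for every $g\in G$. So $n$ applications of Lemma~\ref{lem:laplace} give
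\[
\log P_Ge^{tu}=\Lambda_G(e)\leq tP_Gu+t^2\ell(\G;d)^2/8.
\]
This says that $P_Ge^{t(u-P_Gu)}\leq\exp(t^2\ell(\G;d)^2/8)$. Now integrate, and use \eqref{eq:chernoff} for the remaining assertions.
\end{proof}

\section{Concentration of invariant means}\label{sec:means}

We recall some facts from~\cite[Sections~2--3]{Schneider}. Let $G$ be a topological group, and write $\lambda_g(x)\defeq gx$. The map $f\mapsto\overline f$, where $\overline f(\xi)\defeq\xi(f)$, identifies $\RUCB(G)$ with $\Cont(\Samuel(G))$, and $\int\overline f\,\mathrm d\hat\mu=\mu(f)$. The group acts on $\Samuel(G)$ by $(g\xi)(f)\defeq\xi(f\circ\lambda_g)$, and $\mu$ is left-invariant if and only if $\hat\mu$ is invariant. If $d\in\Delta(G)$, then $\Lip_1(G,d)\subseteq\RUCB(G)$.

\begin{remark}\label{rem:distance}
Let $d\in\Delta(G)$ and $H\leq K\leq G$, and put $\psi\defeq d(\cdot,H)|_K\in\RUCB(K)$. If $\nu\in\Mean(K)$ is left-invariant and $p\in\Prob(K)$, then
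\[
\inf\nolimits_{y\in K}\sum\nolimits_xp(x)\psi(xy)\leq\nu\Bigl(\sum\nolimits_xp(x)\,\psi\circ\lambda_x\Bigr)=\nu(\psi).
\]
Thus $r_d(H,K)\leq\nu(\psi)$. For finite $K$, taking $p$ uniform shows that $r_d(H,K)$ equals the average of $\psi$.
\end{remark}

\begin{thm}\label{thm:means}
Let $\mu\in\Mean(G)$ be left-invariant, and let $d\in\Delta(G)$ and $f\in\Lip_1(G,d)$. For every chain in $G$, the conclusions of Theorem~\ref{thm:actions} hold for $(X,m)=(\Samuel(G),\hat\mu)$ and $u=\overline f$. If $\mu$ is ergodic, then $P_G\overline f=\mu(f)$, and so Theorem~\ref{thm:main} holds.
\end{thm}

\begin{proof}
For $g,h\in G$ and $\xi\in\Samuel(G)$, right invariance of $d$ gives
\[
|\overline f(g\xi)-\overline f(h\xi)|\leq\|f\circ\lambda_g-f\circ\lambda_h\|_\infty\leq d(g,h).
\]
So $\overline f$ is $d$-Lipschitz, and Theorem~\ref{thm:actions} applies.

Suppose that some $B\in\mathscr I_G$ satisfies $0<\hat\mu(B)<1$. The normalized restrictions of $\hat\mu$ to $B$ and to its complement are distinct invariant regular Borel probability measures. They define distinct left-invariant means, of which $\mu$ is a proper convex combination. Hence, for ergodic $\mu$, the $\sigma$-algebra $\mathscr I_G$ is trivial modulo null sets, and $P_G\overline f=\mu(f)$. Finally, a convex function $\Psi\colon\R\to\R$ is continuous, so $\Psi\circ(\overline f-\mu(f))$ is the continuous extension of $\Psi\circ(f-\mu(f))$.
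\end{proof}

We come to convolution products. For $H\leq G$ and $\nu\in\Mean(H)\subseteq\Mean(G)$, the formula $(\Phi_\nu f)(g)\defeq\nu((f\circ\lambda_g)|_H)$ defines a positive unital operator on $\RUCB(G)$ that preserves $\Lip_1(G,d)$. The convolution of means is $\mu\nu\defeq\mu\circ\Phi_\nu$, and $\Phi_{\mu\nu}=\Phi_\mu\Phi_\nu$. If $\nu$ is $H$-left-invariant, then $\Phi_\nu f$ is constant on left cosets of $H$. If $\mu$ is $G$-left-invariant, then so is $\mu\nu$. See~\cite[Section~3]{Schneider}.

\begin{prop}\label{prop:convolution}
Under the hypotheses of Theorem~\ref{thm:schneider},
\[
\hat\mu(\{\xi\in\Samuel(G)\mid|\xi(f)-\mu(f)|\geq\epsilon\})\leq2\exp\Bigl(-\frac{2\epsilon^2}{\ell(\G;d)^2}\Bigr).
\]
\end{prop}

\begin{proof}
Put $f_0\defeq f$, $f_i\defeq\Phi_{\nu_i}f_{i-1}$ and $b_i\defeq b_d(G_{i-1},G_i)$. The function $f_{i-1}$ is $1$-Lipschitz and constant on left cosets of $G_{i-1}$. So, for every $g\in G$, the values of $(f_{i-1}\circ\lambda_g)|_{G_i}$ lie in an interval of length $b_i$. Applying \eqref{eq:hoeffding} on $(\Samuel(G_i),\hat\nu_i)$, we get
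\[
\Phi_{\nu_i}\exp(tf_{i-1})\leq\exp(tf_i+t^2b_i^2/8)\qquad(t\in\R).
\]
By positivity, $\Phi_\mu\exp(tf)\leq\exp(t\Phi_\mu f+t^2\ell(\G;d)^2/8)$. Evaluate at $e$ and use \eqref{eq:chernoff}.
\end{proof}

The following corollary explains the failure of concentration in Pestov's problem. Up to an error of $1/(4n)$, the variance of a Lipschitz function is the variance of its ergodic average.

\begin{cor}\label{cor:pestov}
For $1\leq i\leq n$, let $K_i$ be a topological group, and let $d_i\in\Delta(K_i)$ have diameter at most $1$. Equip $G\defeq K_1\times\ldots\times K_n$ with $d(x,y)\defeq\frac1n\sum_id_i(x_i,y_i)$. For every left-invariant $\mu\in\Mean(G)$ and every $f\in\Lip_1(G,d)$,
\[
0\leq\mu\bigl((f-\mu(f))^2\bigr)-\int\bigl(P_G\overline f-\mu(f)\bigr)^2\,\mathrm d\hat\mu\leq\frac1{4n}.
\]
In particular, $\mu((f-\mu(f))^2)\leq\frac1{4n}$ if $\mu$ is ergodic.
\end{cor}

\begin{proof}
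Let $G_i$ be the product of the first $i$ factors. Given $x,y\in G_i$, there is $h\in G_{i-1}$ such that $x$ and $yh$ differ at most in the $i$-th coordinate. The same then holds for $gx$ and $gyh$, for any $g\in G$. So $b_d(G_{i-1},G_i)\leq1/n$ and $\ell(\G;d)^2\leq1/n$. By orthogonality, the difference in question equals $\|\overline f-P_G\overline f\|_2^2$, and Theorem~\ref{thm:means} applies.
\end{proof}

\section{Optimality}\label{sec:optimal}

On a finite group, the uniform distribution is the only left-invariant mean. It is therefore both ergodic and a convolution product along any chain. We write $Z$ for a standard Gaussian variable, and note that a bound $\PP(|Z|\geq s)\leq Ce^{-cs^2}$ for all $s>0$ forces $c\leq\frac12$.

\begin{prop}\label{prop:cube}
For all $r_1,\ldots,r_n\geq0$, there is a finite group for which equality holds in Theorem~\ref{thm:main}$(1)$ for every $\Psi$. The constants in the exponents of Theorem~\ref{thm:main}$(2)$ and Proposition~\ref{prop:convolution} cannot be increased, even if the prefactor $2$ is enlarged.
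\end{prop}

\begin{proof}
Let $G\defeq\{\pm1\}^n$, $d(x,y)\defeq\sum_ir_i|x_i-y_i|$ and $f(x)\defeq\sum_ir_ix_i$. Let $G_i$ be the product of the first $i$ factors. Then $b_d(G_{i-1},G_i)=2r_i$, and $r_d(G_{i-1},G_i)=r_i$ by Remark~\ref{rem:distance}. This gives the asserted equality. For $r_i=n^{-1/2}$, we have $\ell_*(\G;d)=\frac12\ell(\G;d)=1$, and $f$ converges in law to $Z$ as $n\to\infty$.
\end{proof}

The choice $r_i=1/(2n)$ shows that Corollary~\ref{cor:pestov} is sharp as well.

Since $r_d\leq a_d$, Theorem~\ref{thm:main} gives the tail bound $2\exp(-\epsilon^2/(2\sum_ia_i^2))$ with the plain diameters $a_i\defeq a_d(G_{i-1},G_i)$. For bi-invariant $d$ we have $a_d=b_d$, and the exponent improves by a factor of four. It is natural to expect this improvement for all right-invariant $d$, but it is false. The counterexample is built on the moves of the Ulam metric on permutations.

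\begin{prop}\label{prop:ulam}
Let $C,c>0$. Suppose that, for every finite group $G$, every chain in $G$, every $d\in\Delta(G)$ and every $f\in\Lip_1(G,d)$, the uniform distribution satisfies
\[
\PP(|f-\E f|\geq\epsilon)\leq C\exp\Bigl(-c\epsilon^2\big/\sum\nolimits_ia_d(G_{i-1},G_i)^2\Bigr)\qquad(\epsilon>0).
\]
Then $c\leq\frac12$.
\end{prop}

\begin{proof}
For $n\geq1$, put $m\defeq\lceil n^{3/4}\rceil$, $M\defeq n+m$, $\theta\defeq n^{2/3}$ and $\delta\defeq(4\theta+4)/m$. Note that $\delta\to0$ as $n\to\infty$. Let $N>M$ be even. The group $G\defeq\Sym\{1,\ldots,N\}$ acts on $\{\pm1\}^N$ by $(gx)_i\defeq x_{g^{-1}(i)}$. With $S_k(x)\defeq x_1+\ldots+x_k$, define
\begin{gather*}
L\defeq\frac1m\sum\nolimits_{k=n}^{M-1}S_k,\qquad B\defeq\max\nolimits_{k\leq M}|S_k|,\qquad T\defeq\max\{\theta-B/2,0\},\\
F\defeq\max\{-T,\min\{L,T\}\}.
\end{gather*}
The function $F$ is odd and depends only on $x_1,\ldots,x_M$. Consider the right-invariant pseudo-metric $d(g,h)\defeq\max_x|F(gx)-F(hx)|$ on $G$.

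For $p<q$, let $s=s_{pq}$ be the cycle with $s(p)=q$ and $s(j)=j-1$ for $p<j\leq q$. We claim that
\begin{equation}\label{eq:cycle}
d(s^{-1},e)=d(s,e)\leq1+\delta.
\end{equation}
The equality holds by right invariance. Next, $S_k(sx)-S_k(x)$ equals $x_{k+1}-x_p$ if $p\leq k<q$, and it is $0$ otherwise. Hence $|B(sx)-B(x)|\leq2$ and $|T(sx)-T(x)|\leq1$. Summing over the interval $J\defeq\{k\mid n\leq k<M,\ p\leq k<q\}$, we also get
\[
|L(sx)-L(x)|=\frac1m\Bigl|\sum\nolimits_{k\in J}(x_{k+1}-x_p)\Bigr|\leq1+\frac{2B(x)}m.
\]
If $T(x)=T(sx)=0$, then $F(x)=F(sx)=0$. Otherwise $B(x)<2\theta+2$, so both $L$ and $T$ change by at most $1+\delta$, and hence so does $F$. This proves \eqref{eq:cycle}.

Let $G_0\defeq\{e\}$ and $G_i\defeq\Sym\{M+2-i,\ldots,N\}$ for $1\leq i\leq M+1$. As $G_1$ does not move the first $M$ coordinates, $a_d(G_0,G_1)=0$. For $i\geq2$, the group $G_{i-1}$ is the stabilizer of $j\defeq M+2-i$ in $G_i$. If $g,h\in G_i$ lie in different left cosets of $G_{i-1}$, then some $s=s_{pq}^{\pm1}\in G_i$ sends $g(j)$ to $h(j)$. Thus $sg\in hG_{i-1}$, and $d(g,sg)\leq1+\delta$ by \eqref{eq:cycle}. Consequently,
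\[
\sum\nolimits_ia_d(G_{i-1},G_i)^2\leq M(1+\delta)^2=(1+o(1))\,n.
\]

Fix $z\in\{\pm1\}^N$ with $S_N(z)=0$, and put $f(g)\defeq F(gz)$. Then $f\in\Lip_1(G,d)$, and $\E f=0$ because $F$ is odd. Choose $N$ so large that the law of the first $M$ coordinates of $gz$ is within $1/n$, in total variation, of the law of independent uniform signs. For such signs, Kolmogorov's inequality gives $\PP(B>\theta/2)\leq4M/\theta^2\to0$. If $B\leq\theta/2$, then $|L|\leq B\leq T$ and so $F=L$. Moreover, $\|L-S_n\|_2\leq\sqrt m=o(\sqrt n)$. Therefore $f/\sqrt n$ converges in law to $Z$. The hypothesis now implies $\PP(|Z|\geq s)\leq Ce^{-cs^2}$ for all $s>0$, whence $c\leq\frac12$.
\end{proof}

The last example shows that the supremum over $g$ is indispensable in Theorem~\ref{thm:schneider}. So the passage to ergodic means is what makes the mean length available.

\begin{prop}\label{prop:finitary}
Let $G$ be the discrete group of finitely supported permutations of $\N_{>0}$, and let $n\geq1$. There are $d\in\Delta(G)$, a chain $\G$ with $\ell_*(\G;d)\leq2/\sqrt n$ and $\ell(\G;d)\geq1$, a convolution product $\mu$ along $\G$ as in Theorem~\ref{thm:schneider}, and $f\in\Lip_1(G,d)$ such that
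\[
\mu(\{f=0\})=\mu(\{f=1\})=\tfrac12.
\]
\end{prop}

\begin{proof}
All subgroups of $G$ are locally finite, hence amenable. We view means as finitely additive measures. Put
\[
d(g,h)\defeq\tfrac1n|\{j\leq n\mid g^{-1}(j)\neq h^{-1}(j)\}|,\qquad f(g)\defeq\tfrac1n|\{j\leq n\mid g^{-1}(j)\text{ odd}\}|.
\]
Let $G_0\defeq\{e\}$, and let $G_i$ be the pointwise stabilizer of $\{1,\ldots,n+1-i\}$ for $1\leq i\leq n+1$. The group $G_1$ has diameter $0$. For $i\geq2$ and $y\in G_i\setminus G_{i-1}$, there is a transposition $s$ with $sy\in G_{i-1}$, so $d(y,G_{i-1})\leq2/n$. Hence $\ell_*(\G;d)^2\leq4/n$. Call $g\in G$ \emph{displacing} if $g^{-1}(j)>n$ for all $j\leq n$. For such $g$, the set $gG_1$ has diameter $1$, so $\ell(\G;d)\geq1$.

Let $\alpha\in\{0,1\}$. For each $k>n$, choose $w_k\in G_1$ with $w_k^{-1}(j)\equiv\alpha\pmod2$ whenever $n<j\leq k$. Let $\kappa_\alpha\in\Mean(G_1)$ be a cluster point of the uniform distributions on the sets $\Sym\{n+1,\ldots,k\}\,w_k$. Then $\kappa_\alpha$ is left-invariant. For each $j>n$, it gives mass $1$ to $\{y\mid y^{-1}(j)\equiv\alpha\pmod 2\}$. Thus $\kappa_\alpha(\{y\mid f(gy)=\alpha\})=1$ for every displacing $g$.

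Put $\nu_1\defeq\frac12(\kappa_0+\kappa_1)$, and choose any left-invariant $\nu_i\in\Mean(G_i)$ for $i\geq2$. The mean $\nu\defeq\nu_{n+1}\cdots\nu_2$ is $G$-left-invariant. Each set $\{g\mid g(j)=j'\}$ has infinitely many pairwise disjoint left translates, and is therefore $\nu$-null. So the displacing elements have $\nu$-mass $1$, and $(\nu\kappa_\alpha)(\{f=\alpha\})=1$. Now take $\mu\defeq\nu\nu_1$.
\end{proof}

\section{Dynamics of continuous chains}\label{sec:dynamics}

Let $G$ act continuously on a compact Hausdorff space $X$, preserving a regular Borel probability measure $m$. The support of $m$ consists of fixed points if and only if $\|u^g-u\|_2=0$ for all $g\in G$ and all $u\in\Cont(X)$ with $\|u\|_\infty\leq\frac12$. We approximate such functions by Lipschitz ones in the usual way. Here $\B_d(e,1)$ denotes the open unit ball of $d$.

\begin{lem}\label{lem:approx}
Let $u\in\Cont(X)$ with $\|u\|_\infty\leq\frac12$, and let $\eta>0$. There is an identity neighbourhood $U$ in $G$ such that $\|u^g-u\|_\infty\leq\eta$ for all $g\in U$. If $H\leq G$ and $d\in\Delta(H)$ satisfies $\B_d(e,1)\subseteq U$, then there is a Borel function $v$, $d$-Lipschitz for the action of $H$, with $\|u-v\|_\infty\leq\eta$.
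\end{lem}

\begin{proof}
The existence of $U$ follows from compactness of $X$. The function
\[
v(x)\defeq\inf\nolimits_{h\in H}\bigl(u(hx)+d(h,e)\bigr)
\]
is upper semicontinuous, hence Borel. Distinguishing the cases $d(h,e)<1$ and $d(h,e)\geq1$, we see that $u-\eta\leq v\leq u$. For $g\in H$, right invariance gives $v(gx)=\inf_{h\in H}(u(hx)+d(h,g))$, so $v$ is $d$-Lipschitz.
\end{proof}

The following corollary strengthens~\cite[Theorem~4.12]{Schneider}, which assumes amenable subgroups and small $\ell$, and concludes extreme amenability.

\begin{cor}\label{cor:whirly}
Let $G$ be a topological group. Suppose that for every $g\in G$, every identity neighbourhood $U$ and every $\eta>0$, there are $H\leq G$, $d\in\Delta(H)$ and a chain $\G$ in $H$ such that $g\in UH$, $\B_d(e,1)\subseteq U$ and $\ell_*(\G;d)\leq\eta$. Then $G$ is whirly.
\end{cor}

\begin{proof}
Given $X,m,u,g$ as above and $\eta>0$, take $U$ from Lemma~\ref{lem:approx}, then $H,d,\G$ from the hypothesis, and then $v$ from Lemma~\ref{lem:approx}. Choose $h\in H$ with $g\in Uh$. By Theorem~\ref{thm:actions},
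\[
\|u^g-u\|_2\leq\eta+\|u^h-u\|_2\leq3\eta+\|v^h-v\|_2\leq3\eta+2\|v-P_Hv\|_2\leq5\eta.\qedhere
\]
\end{proof}

In the setting of Theorem~\ref{thm:lil}, Corollary~\ref{cor:whirly} covers $\omega(h)=o(\sqrt h)$. To reach the critical modulus, we use Lemma~\ref{lem:increment} at all scales at once. The next lemma is a consequence of classical facts about Brownian motion.

\begin{lem}\label{lem:martingale}
Let $D\subseteq[0,1]$ be countable and dense with $0,1\in D$. Let $(M_t)_{t\in D}$ be a bounded martingale with $\|M_t-M_s\|_\infty\leq\omega(t-s)$ for $s<t$, where $\omega(h)=o(\phi(h))$ as $h\to0$. Then $M_1=M_0$ almost surely.
\end{lem}

\begin{proof}
Outside one null set, the paths extend continuously to $[0,1]$. For every $\eta>0$, the extended paths satisfy $|M_t-M_s|\leq\eta\phi(t-s)$ whenever $t-s>0$ is small enough. By dominated convergence, the extension is a continuous martingale for its own filtration, and hence for the usual augmentation of it. Let $A$ be its quadratic variation. By the Dambis--Dubins--Schwarz theorem~\cite[V, Theorem~1.7]{RY}, on an enlarged probability space there is a Brownian motion $\beta$ with $M_t-M_0=\beta(A_t)$. By the law of the iterated logarithm~\cite[II, Theorem~1.9]{RY} and Fubini's theorem, almost surely
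\begin{equation}\label{eq:lil}
\limsup\nolimits_{h\downarrow0}|\beta(r+h)-\beta(r)|/\phi(h)=\sqrt2
\end{equation}
for Lebesgue-almost every $r\geq0$.

Fix a sample point with these properties, and suppose that $A_1>0$. The function $\tau(r)\defeq\min\{t\mid A_t=r\}$ is increasing on $[0,A_1]$, so it has a finite derivative almost everywhere. Pick $r\in(0,A_1)$ at which this derivative exists and \eqref{eq:lil} holds. There is $C>0$ with $\tau(r+h)-\tau(r)\leq Ch$ for small $h>0$. As $\phi$ is increasing near $0$, for every $\eta>0$ and all small $h$ we get
\[
|\beta(r+h)-\beta(r)|=|M_{\tau(r+h)}-M_{\tau(r)}|\leq\eta\phi(Ch).
\]
Since $\phi(Ch)/\phi(h)\to\sqrt C$, this contradicts \eqref{eq:lil}. So $A_1=0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lil}, first part]
We may assume that $D$ is countable and, passing to $\min\{d,1\}$, that $d$ is bounded. Let $X,m,u$ be as above, let $\eta>0$, and take $U$ from Lemma~\ref{lem:approx}. As $d$ is compatible, $\B_{kd}(e,1)\subseteq U$ for some $k>0$. So there is a $kd$-Lipschitz function $v$ with $\|u-v\|_\infty\leq\eta$. The functions $M_t\defeq P_{G_{1-t}}v$, where $1-t\in D$, form a bounded martingale. By Lemma~\ref{lem:increment}, $\|M_t-M_s\|_\infty\leq k\omega(t-s)$ for $s<t$. Lemma~\ref{lem:martingale} gives $v=M_1=M_0=P_Gv$. Hence $\|u^g-u\|_2\leq2\eta$ for all $g\in G$, and $\eta$ was arbitrary.
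\end{proof}

The second part of Theorem~\ref{thm:lil} is the following proposition. The group in it is an $L^0$-group over a submeasure. Schneider and Solecki~\cite{SS} earlier constructed a submeasure for which concentration fails, and our example is in the same spirit.

\begin{prop}\label{prop:critical}
There is a countable abelian metric group that satisfies the hypotheses of Theorem~\ref{thm:lil} with $\omega(h)=O(\phi(h))$ and is not whirly.
\end{prop}

\begin{proof}
For a half-open dyadic interval $I\subseteq[0,1)$ of length $|I|=2^{-k}$, put
\[
c(I)\defeq\sqrt{8|I|\log(k+2)}\geq\sqrt{|I|}.
\]
Let $K_N$ be the group of functions $[0,1)\to\{\pm1\}$ that are constant on the dyadic intervals of length $2^{-N}$, and let $G\defeq\bigcup_NK_N$. Define $d(x,y)$ as the infimum of $\sum_{J\in\mathscr C}c(J)$ over all finite families $\mathscr C$ of dyadic intervals covering $\{x\neq y\}$. This is an invariant metric, as it dominates the Lebesgue measure of $\{x\neq y\}$.

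For dyadic rational $t$, let $G_t$ consist of the elements equal to $1$ on $[t,1)$. If $2^{-k-1}<t-s\leq2^{-k}$, then $[s,t)$ is covered by at most two dyadic intervals of length $2^{-k}$. Hence $\sup_{y\in G_t}d(y,G_s)=O(\phi(t-s))$.

Fix $N$. We define functions $S_I,f_I\colon K_N\to\R$ for $|I|\geq2^{-N}$, starting from the shortest intervals. If $|I|=2^{-N}$, let $S_I(x)$ be $\sqrt{|I|}$ times the value of $x$ on $I$. Otherwise, let $S_I\defeq f_{I'}+f_{I''}$, where $I'$ and $I''$ are the halves of $I$. In both cases, put
\[
f_I\defeq\max\{-c(I),\min\{S_I,c(I)\}\}.
\]
These are odd functions of $x|_I$. Write $f^N\defeq f_{[0,1)}$.

We claim that $|f_I(x)-f_I(y)|\leq2\sum_{J\in\mathscr C}c(J)$ whenever $\mathscr C$ is a finite family of dyadic subintervals of $I$ covering $I\cap\{x\neq y\}$. If $|I|=2^{-N}$, then either $x=y$ on $I$, or $\mathscr C$ covers $I$ and $\sum_Jc(J)\geq\sum_J\sqrt{|J|}\geq\sqrt{|I|}$. For longer $I$, the claim follows from $|f_I|\leq c(I)$ if $I\in\mathscr C$. If $I\notin\mathscr C$, it follows by induction from the two halves, since truncation is $1$-Lipschitz. In particular, $f^N$ is $2$-Lipschitz on $(K_N,d)$.

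Give $K_N$ the uniform distribution. The variables $f_{I'}$ and $f_{I''}$ are independent and symmetric, and $\cosh(tf_I)\leq\cosh(tS_I)$. By induction, $\E e^{tS_I}\leq e^{t^2|I|/2}$ for all $t\in\R$. For $|I|=2^{-k}$, \eqref{eq:chernoff} therefore gives
\[
\E S_I^2-\E f_I^2=\int_{c(I)}^\infty2s\,\PP(|S_I|>s)\,\mathrm ds\leq4|I|e^{-c(I)^2/(2|I|)}=\frac{4|I|}{(k+2)^4}.
\]
We have $\E S_I^2=|I|$ for the shortest intervals, and $\E S_I^2=\E f_{I'}^2+\E f_{I''}^2$ for the others. Summing the losses over all $I$, we obtain
\[
\E(f^N)^2\geq1-4\sum\nolimits_{k\geq0}(k+2)^{-4}>\tfrac12.
\]

Let $X$ be the space of $2$-Lipschitz functions on $G$ bounded in absolute value by $c([0,1))$. It is compact and metrizable in the pointwise topology, and $G$ acts continuously on it by $(gF)(x)\defeq F(xg)$. The fixed points are the constant functions. Extend $f^N$ to some $F_N\in X$, and let $m_N$ be the law of $gF_N$ for $g$ uniform in $K_N$. As $m_N$ is $K_N$-invariant, any weak-$\ast$ cluster point $m$ of $(m_N)$ is $G$-invariant. Write $\pm\mathbf1$ for the two constant elements of $G$. Since $f^N$ is odd,
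\[
\int\bigl(F(\mathbf1)-F(-\mathbf1)\bigr)^2\,\mathrm dm_N(F)=4\,\E(f^N)^2\geq2.
\]
The same lower bound holds for $m$, so $m$ is not supported on fixed points.
\end{proof}

\begin{remark}
Proposition~\ref{prop:critical} shows that Theorem~\ref{thm:lil} is sharp for whirliness. We make no such claim for extreme amenability, since $L^0$-groups of this kind are extremely amenable by work of Farah and Solecki~\cite{FS}.
\end{remark}

\end{document}
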